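\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf A short proof of precise large deviations\\[2pt] for Hawkes processes}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The linear Hawkes process is the basic model for events that trigger further
events. Gao and Zhu expanded its large deviation probabilities to arbitrary
order in inverse powers of time. We give a short, self-contained proof of
their theorem, including the formulas for the coefficients. It consists of a
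union bound inside one cluster and a Taylor expansion inside a Fourier
integral, and it needs a slightly weaker assumption on the exciting function.
\end{abstract}

\section{Introduction}

Let $\nu>0$ and let $h:\mathbb{R}_{+}\to\mathbb{R}_{+}$ be locally bounded.
The linear Hawkes process \cite{Hawkes} with baseline intensity $\nu$ and
exciting function $h$ is the simple point process $N_t$, started from an empty
history, whose intensity is
\[
\lambda_t=\nu+\int_0^{t-}h(t-s)\,dN_s .
\]
Each event raises the rate of later ones, so events come in clusters. This
explains the use of the model for order flows, earthquakes and spike trains.
We work in the subcritical case and write
\[
\rho:=\Vert h\Vert_{L^1}<1,\qquad H(t):=\int_t^\infty h(s)\,ds .
\]

The large time behavior of $N_t$ is known on every scale. The ratio $N_t/t$
tends to $\nu/(1-\rho)$, with Gaussian fluctuations \cite{HO,Bacry}. Moderate
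deviations are treated in \cite{ZhuMDP}. Bordenave and Torrisi \cite{BT}
proved a large deviation principle for $N_t/t$, whose rate function is
\begin{equation}\label{eq:I}
I(x)=x\log\frac{x}{\nu+\rho x}-x+\rho x+\nu,\qquad x\ge0 .
\end{equation}

Gao and Zhu \cite{GZ} refined this principle to an expansion of
$\PP(N_t=tx)$ and $\PP(N_t\ge tx)$ of Bahadur--Rao type \cite{BR}. They first
show that the normalized moment generating function of $N_t$ converges at a
polynomial speed. For this they linearize a nonlinear Volterra equation, apply
a generalized Gronwall inequality, and estimate the moments of all convolution
powers of $h$. They then apply the mod-$\phi$ deviation theorem of F\'eray,
M\'eliot and Nikeghbali \cite[Theorem 3.2.2]{FMN}. Torrisi and Leonardi
\cite{TL} extended the results to Poisson shot noise and Poisson cluster
processes, including generalized linear Hawkes processes. Discrete time
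versions are due to Kirchner and Torrisi \cite{KT} and to Wang and He
\cite{WH}.

This paper proves the theorem of Gao and Zhu from two observations. First, if a
cluster of $n$ points is unfinished at time $s$, then one of its
parent-to-child delays exceeds $s/n$. Since the cluster size has exponential
moments, a union bound gives the required speed, with no loss in the exponent.
Second, the clusters of size one alone give a Gaussian bound on the whole
interval of Fourier inversion. One application of Taylor's formula then yields
both expansions and all their coefficients. No analysis of the Volterra
equation at large times and no mod-$\phi$ theory is needed. We quote only the
cluster representation and the Borel distribution.

The tools are not new. The closest earlier work is \cite{TL}, which already
treats precise deviations at the level of clusters. Controlling a Hawkes
cluster through its length is standard, see \cite{MR,RBR}. Fourier inversion
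along a vertical line is also the method behind \cite[Theorem 3.2.2]{FMN}, and
treating the large parameter as a separate variable in a Taylor expansion is a
classical form of Laplace's method \cite[Chapter 4]{dB}. Our contribution is to
reduce the whole proof to the two estimates above, under a tail condition that
is weaker than the moment condition of \cite{GZ}.

Section~\ref{sec:main} states the theorem and the three steps leading to it.
Section~\ref{sec:proofs} contains the proofs.

\section{Main Results}\label{sec:main}

We begin with the functions and coefficients that enter the expansion. Put
\[
\theta_c:=\rho-1-\log\rho,\qquad
\mathcal{D}:=\{z\in\mathbb{C}:\RE z<\theta_c\}.
\]
For $\RE z\le\theta_c$, consider the equation
\begin{equation}\label{eq:F}
F(t;z)=\exp\Big(z+\int_0^t\big(F(t-s;z)-1\big)h(s)\,ds\Big),
\qquad |F(t;z)|\le\frac1\rho,\qquad t\ge0 .
\end{equation}
Let $F_\infty(z):=\lim_{t\to\infty}F(t;z)$, which is called $x(z)$ in
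\cite{GZ}, and for $z\in\mathcal{D}$ set
\[
\eta(z):=\nu\big(F_\infty(z)-1\big),\qquad
\varphi(z):=\int_0^\infty\big(F(s;z)-F_\infty(z)\big)\,ds,\qquad
\psi(z):=e^{\nu\varphi(z)} .
\]
That these definitions make sense is part of the theorem. For a fixed level
$x>0$, let
\[
\theta^*:=\log\frac{x}{\nu+\rho x}-\frac{\rho x}{\nu+\rho x}+\rho,\qquad
\sigma:=\sqrt{\eta''(\theta^*)},\qquad
\kappa_j:=\frac{\eta^{(j+2)}(\theta^*)}{(j+2)!\,\sigma^2}\quad(j\ge1).
\]
Let $\mathcal{S}_\ell$ be the set of tuples $m=(m_1,\dots,m_\ell)$ of
nonnegative integers with $\sum_j jm_j=\ell$, and write $|m|=\sum_j m_j$. The
set $\mathcal{S}_0$ consists of the empty tuple, and $(-1)!!=1$. For $g$
analytic near $\theta^*$ and $k\ge0$, define
\begin{equation}\label{eq:c}
c_k[g]:=\frac{(-1)^k}{\sigma^{2k}}\sum_{\ell=0}^{2k}
\frac{g^{(2k-\ell)}(\theta^*)}{(2k-\ell)!}
\sum_{m\in\mathcal{S}_\ell}(2k+2|m|-1)!!
\prod_{j=1}^{\ell}\frac{(-\kappa_j)^{m_j}}{m_j!}.
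\end{equation}
In particular $c_0[g]=g(\theta^*)$. Finally, let $r(z):=1/(1-e^{-z})$.

\subsection{Precise Large Deviations}\label{sec:LD}

\begin{theorem}\label{thm:main}
Let $v\ge1$ be an integer. Assume that $\rho<1$ and
\begin{equation}\label{eq:tail}
H(t)=O(t^{-v-1})\qquad\text{as }t\to\infty .
\end{equation}
For $\RE z\le\theta_c$, equation \eqref{eq:F} has a unique measurable
solution, and the limit $F_\infty(z)$ exists and satisfies
$F_\infty(z)=e^{z+\rho(F_\infty(z)-1)}$. The functions $F(t;\cdot)$,
$F_\infty$, $\varphi$ and $\psi$ are well defined and analytic in
$\mathcal{D}$. Moreover, the following hold as $t\to\infty$ with
$tx\in\mathbb{N}$.

(i) For every $x>0$,
\[
\PP(N_t=tx)=e^{-tI(x)}\sqrt{\frac{I''(x)}{2\pi t}}
\Big(\psi(\theta^*)+\sum_{k=1}^{v-1}\frac{a_k}{t^k}+O(t^{-v})\Big),
\]
where $I''(x)=\nu^2/\big(x(\nu+\rho x)^2\big)$ and $a_k=c_k[\psi]$.

(ii) For every $x>\nu/(1-\rho)$,
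\[
\PP(N_t\ge tx)=e^{-tI(x)}\sqrt{\frac{I''(x)}{2\pi t}}\,\frac{1}{1-e^{-\theta^*}}
\Big(\psi(\theta^*)+\sum_{k=1}^{v-1}\frac{b_k}{t^k}+O(t^{-v})\Big),
\]
where $b_k=(1-e^{-\theta^*})\,c_k[r\psi]$.
\end{theorem}

Theorem 2 of \cite{GZ} has these conclusions under the assumption
$\int_0^\infty s^{v+1}h(s)\,ds<\infty$, which implies \eqref{eq:tail} by
Markov's inequality. The converse implication fails: the kernel
$h(t)=(1+t)^{-3}$, used in the numerical section of \cite{GZ}, satisfies
\eqref{eq:tail} with $v=1$ and has no second moment.
Section~\ref{sec:compare} compares the two statements in detail and corrects a
normalization in the formula for $b_k$ printed there.

\subsection{The Three Steps of the Proof}\label{sec:steps}

We use the following two classical facts.

\emph{The immigration-birth representation} \cite{HO}. Immigrants arrive as a
Poisson process of rate $\nu$ on $[0,\infty)$, and each starts an independent
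cluster. A cluster is a Galton--Watson tree with Poisson$(\rho)$ offspring,
rooted at the immigrant. Given the tree, the delays between the births of
parent and child are i.i.d.\ with density $h/\rho$. The number of individuals
born up to time $t$, immigrants included, has the law of $N_t$.

\emph{The Borel distribution} (see \cite{Dwass}). For $0<\mu\le1$, a
Galton--Watson tree with Poisson$(\mu)$ offspring is almost surely finite, and
it has $n$ vertices with probability
\[
p_\mu(n)=e^{-\mu n}\frac{(\mu n)^{n-1}}{n!},\qquad n\ge1 .
\]

Consider one cluster whose root is born at time $0$. Let $S$ be its size and
$S_t$ the number of its members born in $[0,t]$, both counting the root. The
first step collects known identities, which we prove for completeness.

\begin{proposition}\label{prop:basic}
(i) We have $\theta_c>0$ and $\E[e^{\theta_cS}]=1/\rho$. For
$\RE z\le\theta_c$, the unique measurable solution of \eqref{eq:F} is
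$F(t;z)=\E[e^{zS_t}]$. Its limit is $F_\infty(z)=\E[e^{zS}]$, which satisfies
$F_\infty(z)=e^{z+\rho(F_\infty(z)-1)}$. Both are analytic in $\mathcal{D}$, and
\begin{equation}\label{eq:mgf}
\E[e^{zN_t}]=\exp\Big(\nu\int_0^t\big(F(s;z)-1\big)\,ds\Big).
\end{equation}

(ii) For every $x>0$ we have $\theta^*<\theta_c$ and
\[
\eta'(\theta^*)=x,\qquad x\theta^*-\eta(\theta^*)=I(x),\qquad
\sigma^2=\frac{x(\nu+\rho x)^2}{\nu^2}=\frac1{I''(x)} .
\]
Moreover, $\theta^*>0$ if and only if $x>\nu/(1-\rho)$.
\end{proposition}

The second step is the union bound. It replaces Lemma 7 of \cite{GZ}.

\begin{lemma}\label{lem:speed}
Under \eqref{eq:tail}, $\varphi$ is well defined and analytic in
$\mathcal{D}$. For each $\theta<\theta_c$, uniformly in $\RE z\le\theta$,
\[
\psi_t(z):=e^{-t\eta(z)}\,\E[e^{zN_t}]=\psi(z)+O(t^{-v})
\qquad\text{as }t\to\infty .
\]
\end{lemma}

The third step is the Taylor expansion. It replaces the mod-$\phi$ theorem and
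the separate derivations of $a_k$ and $b_k$.

\begin{lemma}\label{lem:laplace}
Let $g$ be analytic near the segment $L=\{\theta^*+iy:|y|\le\pi\}$, and let
$g_t$ be continuous functions on $L$ with $g_t=g+O(t^{-v})$ uniformly. Then,
with $z=\theta^*+iy$, as $t\to\infty$,
\[
\frac1{2\pi}\int_{-\pi}^{\pi}g_t(z)\,e^{t(\eta(z)-xz)}\,dy
=\frac{e^{-tI(x)}}{\sigma\sqrt{2\pi t}}
\Big(\sum_{k=0}^{v-1}\frac{c_k[g]}{t^k}+O(t^{-v})\Big).
\]
\end{lemma}

\section{Appendix: Proofs}\label{sec:proofs}

The letter $C$ denotes a constant that may change from line to line. If
$\rho=0$, read $\theta_c=1/\rho=\infty$. Then $S=1$, $F=F_\infty=e^z$ and
$\psi_t=\psi=1$, so Proposition~\ref{prop:basic} and Lemma~\ref{lem:speed} are
immediate. In their proofs we assume $\rho>0$.

\subsection{Proofs of the Results in Section \ref{sec:steps}}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
(i) The map $\theta(\gamma):=\log\gamma-\rho(\gamma-1)$ is an increasing
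bijection from $(0,1/\rho]$ onto $(-\infty,\theta_c]$. Since $\theta(1)=0$, we
have $\theta_c>0$. Summing the identity
$e^{n\theta(\gamma)}p_\rho(n)=\gamma\,p_{\rho\gamma}(n)$ over $n$ gives
\begin{equation}\label{eq:gamma}
\E\big[e^{\theta(\gamma)S}\big]=\gamma,\qquad 0<\gamma\le1/\rho .
\end{equation}
In particular $\E[e^{\theta_cS}]=1/\rho$. Define $F(t;z):=\E[e^{zS_t}]$ and
$F_\infty(z):=\E[e^{zS}]$. For $\RE z\le\theta_c$ both integrands are dominated
by $e^{\theta_cS}$. So these functions are bounded by $1/\rho$ and analytic in
$\mathcal{D}$, and $F(t;z)\to F_\infty(z)$.

Suppose that each point $s$ of a Poisson process on $[0,t]$ with intensity
$f(s)\,ds$ starts an independent cluster. By conditioning on the number of
points, the total number of births up to time $t$ has moment generating
function $\exp\int_0^t(F(t-s;z)-1)f(s)\,ds$. Taking $f=\nu$ gives
\eqref{eq:mgf}. Taking $f=h$ describes the descendants of the root and gives
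\eqref{eq:F}. Letting $t\to\infty$ in \eqref{eq:F} gives the equation for
$F_\infty$.

For uniqueness, let $\Delta(t)$ be the modulus of the difference of two
solutions. The inequality $|e^a-e^b|\le\max(|e^a|,|e^b|)\,|a-b|$ gives
$\Delta(t)\le\rho^{-1}\int_0^t\Delta(t-s)h(s)\,ds$. Hence the finite number
$M=\sup_te^{-t}\Delta(t)$ satisfies
$M\le M\rho^{-1}\int_0^\infty e^{-s}h(s)\,ds$. The last integral is smaller
than $\rho$, so $M=0$.

(ii) By \eqref{eq:gamma}, at the point $\theta(\gamma)$ with $\gamma<1/\rho$,
\[
\eta=\nu(\gamma-1),\qquad \eta'=\frac{\nu\gamma}{1-\rho\gamma},\qquad
\eta''=\frac{\nu\gamma}{(1-\rho\gamma)^3}.
\]
Now $\theta^*=\theta(\gamma)$ for $\gamma=x/(\nu+\rho x)<1/\rho$. Substituting
this value, and differentiating \eqref{eq:I} twice, gives the stated
identities. Finally, $\theta^*>0$ means $\gamma>1$, that is, $x>\nu/(1-\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
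We may assume $\theta\ge0$. Every birth time in the cluster is a sum of fewer
than $S$ delays. So if $S_s\ne S$, one of the $S-1$ delays exceeds $s/S$. By
\eqref{eq:tail}, $H(u)\le Cu^{-v-1}$ for all $u>0$, and a union bound gives
\[
\PP(S_s\ne S\mid S)\le S\,H(s/S)/\rho\le C\,S^{v+2}s^{-v-1}.
\]
Therefore, for $\RE z\le\theta$ and $s>0$,
\[
|F(s;z)-F_\infty(z)|\le2\,\E\big[e^{\theta S}1_{\{S_s\ne S\}}\big]
\le C\,\E\big[S^{v+2}e^{\theta S}\big]\,s^{-v-1}.
\]
The last expectation is finite because $\theta<\theta_c$. The left side is also
at most $2/\rho$. Thus the integral defining $\varphi$ converges uniformly on
$\{\RE z\le\theta\}$, and $\varphi$ is bounded there and analytic in
$\mathcal{D}$. By \eqref{eq:mgf},
\[
\psi_t(z)=\psi(z)\exp\Big(-\nu\int_t^\infty\big(F(s;z)-F_\infty(z)\big)\,ds\Big)
=\psi(z)+O(t^{-v}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
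By Proposition~\ref{prop:basic}(ii) we can write
\[
\eta(\theta^*+u)-x(\theta^*+u)=-I(x)+\sigma^2u^2q(u),
\]
where $q$ is analytic for $\RE u<\theta_c-\theta^*$, and
$q(u)=\frac12+\sum_{j\ge1}\kappa_ju^j$ near $0$. Put $u=iy$, take real parts,
and keep only the event $\{S=1\}$:
\[
\sigma^2y^2\RE q(iy)=\nu\,\E\big[e^{\theta^*S}(1-\cos yS)\big]
\ge\nu e^{\theta^*-\rho}(1-\cos y).
\]
Since $1-\cos y\ge2y^2/\pi^2$ on $[-\pi,\pi]$, there is $\delta>0$ such that
\begin{equation}\label{eq:gauss}
\RE q(iy)\ge2\delta\qquad\text{for all }|y|\le\pi .
\end{equation}
So replacing $g_t$ by $g$ changes the integral by at most
$Ct^{-v}e^{-tI(x)}\int_{\mathbb{R}}e^{-2\delta t\sigma^2y^2}dy$, which is
within the stated error. We may therefore take $g_t=g$.

For $w\in\mathbb{R}$, let $f_w(y):=g(\theta^*+iy)\,e^{-w^2q(iy)}$ if
$|y|\le\pi$, and $f_w(y):=0$ otherwise. The substitution $w=\sigma\sqrt t\,y$
turns the left side of the lemma into
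\[
\frac{e^{-tI(x)}}{\sigma\sqrt{2\pi t}}\;J_t,\qquad
J_t:=\frac1{\sqrt{2\pi}}\int_{\mathbb{R}}f_w\Big(\frac{w}{\sigma\sqrt t}\Big)\,dw .
\]
Each differentiation in $y$ brings down at most one factor $w^2$. By
\eqref{eq:gauss}, for $|y|<\pi$ and $j\le2v$ we get
$|f_w^{(j)}(y)|\le C(1+w^2)^{2v}e^{-2\delta w^2}\le Ce^{-\delta w^2}$. Hence
\[
\Big|f_w(y)-\sum_{j=0}^{2v-1}\frac{f_w^{(j)}(0)}{j!}\,y^j\Big|
\le Cy^{2v}e^{-\delta w^2}\qquad\text{for all real }y\text{ and }w .
\]
For $|y|\le\pi$ this is Taylor's formula. For $|y|>\pi$ it holds term by term,
since $f_w(y)=0$ and $|y|^j\le y^{2v}$. Put $y=w/(\sigma\sqrt t)$ and integrate
in $w$. The terms with odd $j$ vanish because $f_w=f_{-w}$, so
\[
J_t=\sum_{k=0}^{v-1}\frac1{\sigma^{2k}t^k}\int_{\mathbb{R}}
\frac{f_w^{(2k)}(0)}{(2k)!}\,w^{2k}\,\frac{dw}{\sqrt{2\pi}}+O(t^{-v}).
\]
Near $y=0$ we have
$f_w(y)=e^{-w^2/2}g(\theta^*+iy)\prod_{j\ge1}e^{-w^2\kappa_j(iy)^j}$.
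Multiplying out the power series gives
\[
\frac{f_w^{(2k)}(0)}{(2k)!}=(-1)^ke^{-w^2/2}\sum_{\ell=0}^{2k}
\frac{g^{(2k-\ell)}(\theta^*)}{(2k-\ell)!}
\sum_{m\in\mathcal{S}_\ell}w^{2|m|}
\prod_{j=1}^{\ell}\frac{(-\kappa_j)^{m_j}}{m_j!}.
\]
The standard Gaussian moment of order $2k+2|m|$ is $(2k+2|m|-1)!!$. So the
coefficient of $t^{-k}$ in $J_t$ is $c_k[g]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The assertions about $F$, $F_\infty$, $\varphi$, $\psi$ and $I''$ are contained
in Proposition~\ref{prop:basic} and Lemma~\ref{lem:speed}. With
$z=\theta^*+iy$, Fourier inversion gives, for every integer $n$,
\begin{equation}\label{eq:fourier}
\PP(N_t=n)=\frac1{2\pi}\int_{-\pi}^{\pi}\psi_t(z)\,e^{t\eta(z)-nz}\,dy .
\end{equation}
For (i), take $n=tx$. By Lemma~\ref{lem:speed} we may apply
Lemma~\ref{lem:laplace} with $g_t=\psi_t$ and $g=\psi$. Since
$1/\sigma=\sqrt{I''(x)}$, this is the claim.

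In (ii) we have $\theta^*>0$, so $r$ is analytic near $L$ and
$\sum_{n\ge tx}e^{-nz}=r(z)e^{-txz}$ uniformly on $L$. Sum \eqref{eq:fourier}
over $n\ge tx$, apply Lemma~\ref{lem:laplace} with $g_t=r\psi_t$ and
$g=r\psi$, and factor out $r(\theta^*)$. \qed

\subsection{Comparison with the Statement of Gao and Zhu}\label{sec:compare}

The two remarks below are not used in the proof. They refer to the arXiv text
of \cite{GZ}.

\begin{remark}[The coefficients]
Since $j!\,(j+1)(j+2)=(j+2)!$, the expression $c_k[\psi]$ agrees term by term
with the formula for $a_k$ in \cite[Proposition 1(i)]{GZ}. For $b_k$, expand
the derivatives of $r\psi$ in \eqref{eq:c} by the Leibniz rule, and insert
Fa\`a di Bruno's formula
\[
\frac{r^{(n)}(\theta^*)}{n!}=(-1)^n\sum_{m\in\mathcal{S}_n}
\frac{|m|!\;e^{-|m|\theta^*}\,(1-e^{-\theta^*})^{-|m|-1}}
{\prod_{j=1}^n m_j!\,j!^{m_j}} .
\]
The result is the expression printed in \cite[Proposition 1(ii)]{GZ}. That
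expression therefore equals $c_k[r\psi]$, and it must be multiplied by
$1-e^{-\theta^*}$, because the expansion already has the factor $r(\theta^*)$
in front. The slip is visible at $k=0$, where the printed expression gives
$r(\theta^*)\psi(\theta^*)$ instead of $\psi(\theta^*)$.
\end{remark}

\begin{remark}[The domain of $\varphi$]
In \cite{GZ} the definition of $\varphi$ is written for $\RE z\le\theta_c$, but
it is justified and used only in $\mathcal{D}$, as here. The integral can
diverge on the boundary. For $h(t)=\rho e^{-t}$, equation \eqref{eq:F} shows
that $U(t)=-\log(\rho F(t;\theta_c))$ satisfies $U(0)=1-\rho$ and
$U'=1-U-e^{-U}\ge-U^2/2$. Hence $1/U(t)\le1/U(0)+t/2$, and
$F_\infty(\theta_c)-F(t;\theta_c)=(1-e^{-U(t)})/\rho$ is not integrable.
\end{remark}

\end{document}
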